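\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}

\newcommand\tr{\operatorname{Tr}}
\newcommand\ot{\otimes}
\newcommand\ro{\boxtimes}
\newcommand\choi{{\rm C}}
\newcommand\choid{{\rm D}}
\newcommand\calm{{\mathcal M}}
\newcommand\calb{{\mathcal B}}
\newcommand\calcb{{\mathbb{CB}}}
\newcommand\algmm{{\rm alg}(\calm',\calm)}
\newcommand\e{\varepsilon}

\begin{document}

\title{A short proof of Choi's theorem for von Neumann factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Kye and St\o rmer attached a bounded operator and a trace class operator to suitable
linear maps on a factor. They proved that positivity of either operator is equivalent to complete
positivity of the map, and to the existence of a Kraus decomposition within the factor.
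We give a short proof, which needs only the double commutant theorem and basic facts on trace class
operators. The Kraus operators are read off from eigenvectors, just as for matrices.
As an application, we get an elementary proof of their result that the construction covers all
normal completely bounded maps exactly when the factor is of type I.
\end{abstract}
\maketitle

\section{Introduction}

In 1975, Choi \cite{choi} showed that a linear map $\phi$ on the matrix algebra $M_n$ is completely
positive exactly when the block matrix $[\phi(e_{ij})]$ is positive. His proof is very short.
One writes the block matrix as a sum of positive matrices of rank one, and rearranges each of the range vectors
into an $n\times n$ matrix. These matrices give a Kraus decomposition of $\phi$.
Infinite dimensional versions were obtained by Holevo \cite{holevo} for type I factors,
by St\o rmer \cite{stormer} for elementary operators on injective factors,
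and by Haapasalo \cite{haapasalo} in terms of states on tensor products.

Let $E_0$ be the projection onto the vector $x_0=n^{-1/2}\sum_i e_i\ot e_i$. Then we have
$$
[\phi(e_{ij})]=n\,({\rm id}\ot\phi)(E_0).
$$
Han, Kye and St\o rmer \cite{hks} replaced $I\ot M_n$ by an arbitrary factor $\calm$ acting on a separable Hilbert space $H$ with a
separating and cyclic vector $x_0$, and ${\rm id}\ot\phi$ by the map
$\tilde\phi:A'B\mapsto A'\phi(B)$, where $A'\in\calm'$ and $B\in\calm$. If $\tilde\phi$ has a normal
extension to $\calb(H)$, then this extension and its predual map send $E_0$ to a bounded operator $\choi_\phi$
and a trace class operator $\choid_\phi$. Their main result \cite[Theorem 3.1]{hks} says that Choi's theorem holds
for both operators.

The proof in \cite{hks} has three steps which depend on further theory. Complete positivity is passed from $\phi$ to $\tilde\phi$
through the binormal tensor product of Effros and Lance \cite{effros-lance}. It is passed back
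through matrix subalgebras of $\calm'$ and their nuclearity. Finally, Kraus operators in $\calb(H)$ are supplied by Kraus'
representation theorem \cite{kraus}, and a commutator computation shows that they lie in $\calm$.

The purpose of this note is to remove all three steps. For matrices, rearranging a vector $\xi$ means
solving $Vx_0=\xi$ with $V\in I\ot M_n$. For a general factor this equation need not have a solution in $\calm$.
But it has one whenever $\xi$ comes from a decomposition of $\choid_\phi$ into positive operators of rank one, and the solution is
$$
V:A'x_0\longmapsto A'\xi,\qquad A'\in\calm'.
$$
With this observation Choi's argument goes through, and yields the Kraus decompositions of $\phi$ and $\tilde\phi$ at once.
The remaining implications take a few lines.

In Section \ref{sec-id} we define $\choi_\phi$ and $\choid_\phi$, and derive the one identity that we need.
The main theorem is proved in Section \ref{sec-cp}. In Section \ref{sec-type} we use it to reprove
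\cite[Theorem 4.1]{hks}, which characterizes factors of type I by the existence of the normal extensions.
No result of \cite{hks} is assumed.

Inner products $(\,\cdot\,|\,\cdot\,)$ are linear in the first variable, and $x\ro y$ is the operator $z\mapsto (z|y)x$.
We write $\ell^2(H)$ for the Hilbert space of square summable sequences in $H$.
A linear map is called normal if it is $\sigma$-weakly continuous.
We use the following two textbook facts; see \cite[Chapter II]{takesaki}.
\begin{enumerate}
\item[(A)]
A unital $*$-subalgebra of $\calb(H)$ is $\sigma$-strongly dense in its double commutant.
Here $T_\lambda\to T$ $\sigma$-strongly means that $(T_\lambda\xi_i)_i\to(T\xi_i)_i$ in $\ell^2(H)$
for all $(\xi_i)_i\in\ell^2(H)$.
\item[(B)]
The normal functionals on $\calb(H)$ are those of the form $X\mapsto\sum_i(X\xi_i|\eta_i)$ with $(\xi_i)_i,(\eta_i)_i\in\ell^2(H)$.
Each of them equals $X\mapsto\tr(XD)$ for a unique trace class operator $D$.
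If $D\ge0$, then diagonalization gives $D=\sum_{i=1}^\infty\xi_i\ro\xi_i$ with mutually orthogonal vectors
$\xi_i$, possibly zero, and $\tr(XD)=\sum_i(X\xi_i|\xi_i)$.
\end{enumerate}

\section{The two Choi operators and a bimodule identity}\label{sec-id}

From now on, $\calm$ is a factor on a Hilbert space $H$, and $x_0$ is a unit vector which is separating for $\calm$.
Equivalently, $\calm'x_0$ is dense in $H$. We put $E_0=x_0\ro x_0$. It is also assumed in \cite{hks} that $H$ is separable
and $x_0$ is cyclic for $\calm$, but we will not need this.

The products $A'B$ with $A'\in\calm'$ and $B\in\calm$ span a unital $*$-algebra $\algmm$, whose commutant
is $\calm\cap\calm'=\mathbb CI$. By (A), this algebra is $\sigma$-strongly dense in $\calb(H)$, and so it is also $\sigma$-weakly dense.

Following \cite{hks}, we write $\calcb^\sigma_\e(\calm)$ for the set of linear maps $\phi:\calm\to\calm$ for which there is a
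normal linear map $\tilde\phi:\calb(H)\to\calb(H)$ satisfying
\begin{equation}\label{ext}
\tilde\phi(A'B)=A'\phi(B),\qquad A'\in\calm',\ B\in\calm.
\end{equation}
By density, $\tilde\phi$ is unique. We define $\choi_\phi$ and the trace class operator $\choid_\phi$ by
$$
\choi_\phi=\tilde\phi(E_0),\qquad\qquad \tr(X\choid_\phi)=(\tilde\phi(X)x_0|x_0),\quad X\in\calb(H).
$$
The second formula says that $\choid_\phi$ is the image of $E_0$ under the predual map of $\tilde\phi$.
The next identity is taken from the proof of \cite[Theorem 3.1]{hks}, where it is used to show that $\tilde\phi$ is positive.

\begin{lemma}\label{lem}
Let $\phi\in\calcb^\sigma_\e(\calm)$. For all $X\in\calb(H)$ and $A'\in\calm'$, we have
\begin{equation}\label{key}
(\tilde\phi(X)A'x_0|A'x_0)=\tr(A'^*XA'\choid_\phi).
\end{equation}
\end{lemma}

\begin{proof}
Since $\calm$ and $\calm'$ commute, (\ref{ext}) gives $A'^*\tilde\phi(X)A'=\tilde\phi(A'^*XA')$ for
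$X\in\algmm$. Both sides are normal in $X$, so they agree on $\calb(H)$. Now apply the functional $(\,\cdot\;x_0|x_0)$.
\end{proof}

\section{Complete positivity and Kraus decompositions}\label{sec-cp}

The ingredients of the proof below have a history.
Obtaining Kraus operators from a decomposition into rank one operators is Choi's idea \cite{choi}.
It was carried out for type I factors in \cite[Section 2]{holevo}; see also \cite[Section 3.1]{haapasalo}.
The closest precedent is \cite[Section 4]{stormer}, where $\choid_\phi$ is diagonalized for maps
$\phi(X)=\sum_{i=1}^nA_iXB_i$. In that case the range of $\choid_\phi$ lies in $\calm x_0$ for algebraic reasons.
To treat general maps we use the operator $A'x_0\mapsto A'\xi$, the standard Radon--Nikodym device for dominated functionals.
It occurs in the proof of \cite[Theorem 1]{haapasalo}, and as a bounded vector in the theory of correspondences,
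where maps with Kraus operators in $\calm$ are called inner \cite{adh,mingo}. See also \cite[Proposition 8]{lsww}
for the description of inner maps by extensions to $\calb(H)$. Testing positivity on the elements $T^*T$ of a dense $*$-algebra
is standard as well, and is used for a similar purpose in \cite{mc}.
Our contribution is to combine these with (\ref{key}) into a direct proof of the whole theorem.

\begin{theorem}[{\cite[Theorem 3.1]{hks}}]\label{main}
Let $\calm$ be a factor on $H$ with a separating unit vector $x_0$, and let $\phi\in\calcb^\sigma_\e(\calm)$.
Then the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\phi$ is completely positive on $\calm$;
\item[{\rm (ii)}] $\tilde\phi$ is completely positive on $\calb(H)$;
\item[{\rm (iii)}] $\tilde\phi$ is positive on $\calb(H)$;
\item[{\rm (iv)}] $\choi_\phi\ge0$;
\item[{\rm (v)}] $\choid_\phi\ge0$;
\item[{\rm (vi)}] there are $V_i\in\calm$ with $\sum_{i=1}^\infty V_i^*V_i\le\|\phi\|_{\rm cb}I$ such that
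$\phi(B)=\sum_{i=1}^\infty V_i^*BV_i$ weakly for every $B\in\calm$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (iii). For $T=\sum_{j=1}^nA'_jB_j\in\algmm$, we have
$$
\tilde\phi(T^*T)=\sum_{j,k=1}^n A_j'^*\,\phi(B_j^*B_k)\,A'_k\ge0,
$$
because the matrix $[\phi(B_j^*B_k)]$ is positive. An arbitrary $T\in\calb(H)$ is the $\sigma$-strong limit of a net
$T_\lambda\in\algmm$. Then $\sum_i(T_\lambda\xi_i|T_\lambda\eta_i)\to\sum_i(T\xi_i|T\eta_i)$ for all
$(\xi_i)_i,(\eta_i)_i\in\ell^2(H)$, that is, $T_\lambda^*T_\lambda\to T^*T$ $\sigma$-weakly.
Hence $\tilde\phi(T^*T)\ge0$ by normality.

(iii) $\Longrightarrow$ (iv). This holds because $E_0\ge0$.

(iv) $\Longrightarrow$ (v). With $X=E_0$, the identity (\ref{key}) reads
$$
(\choi_\phi A'x_0|A'x_0)=(\choid_\phi A'^*x_0|A'^*x_0),
$$
and the vectors $A'^*x_0$ are dense in $H$.

(v) $\Longrightarrow$ (ii) and (vi). Write $\choid_\phi=\sum_{i=1}^\infty\xi_i\ro\xi_i$. Then (\ref{key}) becomes
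\begin{equation}\label{sum}
(\tilde\phi(X)A'x_0|A'x_0)=\sum_{i=1}^\infty(XA'\xi_i|A'\xi_i).
\end{equation}
Taking $X=I$, we get $\sum_i\|A'\xi_i\|^2\le\|\phi(I)\|\,\|A'x_0\|^2$. Therefore
$$
V(A'x_0)=(A'\xi_1,A'\xi_2,\dots),\qquad A'\in\calm',
$$
is well defined, and extends to a bounded operator $V:H\to\ell^2(H)$. Its coordinates $V_i\in\calb(H)$ satisfy
$V_iB'A'x_0=B'A'\xi_i=B'V_iA'x_0$ for $A',B'\in\calm'$, and so $V_i\in\calm''=\calm$.
Let $\pi(X)$ be the diagonal operator $X\oplus X\oplus\cdots$ on $\ell^2(H)$. By (\ref{sum}), the operators $\tilde\phi(X)$ and
$V^*\pi(X)V$ have the same quadratic form on the dense subspace $\calm'x_0$. Hence
\begin{equation}\label{kraus}
\tilde\phi(X)=V^*\pi(X)V=\sum_{i=1}^\infty V_i^*XV_i,\qquad X\in\calb(H).
\end{equation}
The series converges strongly and $\sigma$-weakly, since its $n$th partial sum is $V^*\pi(X)P_nV$, with $P_n$ the projection onto
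the first $n$ coordinates. The first equality in (\ref{kraus}) gives (ii), because $\pi$ is a $*$-homomorphism. The second gives (vi), because
$\sum_iV_i^*V_i=\phi(I)\le\|\phi\|_{\rm cb}I$.

Finally, each of (ii) and (vi) implies (i), since restrictions and pointwise weak limits of completely positive maps are completely positive.
\end{proof}

The proof is constructive, and so it also determines the number of Kraus operators, as in the case of matrices.

\begin{corollary}
For a completely positive map $\phi\in\calcb^\sigma_\e(\calm)$, the least possible number of nonzero terms
in Theorem \ref{main} {\rm (vi)} is the rank of $\choid_\phi$.
\end{corollary}

\begin{proof}
If the $\xi_i$ above are orthogonal, then the number of nonzero $\xi_i$ is the rank of $\choid_\phi$, and $V_i=0$ whenever $\xi_i=0$.
Conversely, let $\phi(B)=\sum_{i=1}^rW_i^*BW_i$ with $W_i\in\calm$ and $r<\infty$. By uniqueness, $\tilde\phi$ is given by the same formula.
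Hence $\choid_\phi=\sum_{i=1}^rW_ix_0\ro W_ix_0$, which has rank at most $r$.
\end{proof}

\section{Factors of type I}\label{sec-type}

We now ask when Theorem \ref{main} applies to all normal completely bounded maps. The answer was found in \cite{hks}, using
Tomiyama's theorem on normal conditional expectations \cite{tomiyama} in one direction, and the operator space projective tensor product
in the other. We test the same map as in \cite{hks}, but obtain a minimal projection directly from one of its Kraus operators.
For the converse we use the familiar entrywise construction of ${\rm id}\ot\phi$.

Recall that a factor is of type I if it has a minimal projection. In this case we may write $H=\bigoplus_{j\in J}K$ for a Hilbert space $K$, in such a way
that $\calm$ consists of the diagonal operators $\bigoplus_jB$ with $B\in\calb(K)$, and $\calm'$ consists of the bounded
operators whose matrix entries are scalars \cite[Chapter V]{takesaki}.

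\begin{theorem}[{\cite[Theorem 4.1]{hks}}]
Let $\calm$ be a factor on $H$ with a separating unit vector $x_0$. Then the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] every normal completely bounded map $\phi:\calm\to\calm$ belongs to $\calcb^\sigma_\e(\calm)$, and $\tilde\phi$ is completely bounded;
\item[{\rm (ii)}] every normal completely bounded map $\phi:\calm\to\calm$ belongs to $\calcb^\sigma_\e(\calm)$;
\item[{\rm (iii)}] $\calm$ is of type {\rm I}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and put $\omega(B)=(Bx_0|x_0)$. The map $B\mapsto\omega(B)I$ on $\calm$ is normal and completely positive,
so Theorem \ref{main} gives it a Kraus decomposition in $\calm$. Let $W$ be one of the nonzero Kraus operators. Then
$W^*PW\le\omega(P)I$ for every projection $P\in\calm$. Choose $c>0$ and a nonzero spectral projection $Q$ of $WW^*$ with $WW^*\ge cQ$.
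For every nonzero projection $P\le Q$ in $\calm$, we have
$$
\omega(P)\ge\|W^*PW\|=\|PWW^*P\|\ge c.
$$
Thus an orthogonal family of nonzero subprojections of $Q$ in $\calm$ has at most $1/c$ members. A family of the largest possible size
consists of minimal projections, and (iii) follows.

Assume (iii). Write $H=\bigoplus_{j\in J}K$ as above, and regard $\phi$ as a normal completely bounded map on $\calb(K)$.
For $X=[X_{jk}]\in\calb(H)$, we put $\Phi(X)=[\phi(X_{jk})]$. Every finite corner of this matrix has norm at most $\|\phi\|_{\rm cb}\|X\|$, and so
$\Phi(X)\in\calb(H)$. The same estimate for matrices over $\calb(H)$ gives $\|\Phi\|_{\rm cb}\le\|\phi\|_{\rm cb}$.
For $A'=[a_{jk}I]\in\calm'$, we have $\Phi(A'B)=[a_{jk}\phi(B)]=A'\phi(B)$, which is (\ref{ext}).

It remains to see that $\Phi$ is normal. If $y$ and $z$ lie in the $k$th and $j$th copies of $K$, then the functional
$X\mapsto(\Phi(X)y|z)=(\phi(X_{jk})y|z)$ is normal. The functionals $(\,\cdot\;y|z)$ of this kind span a norm dense subspace of the predual $\calb(H)_*$.
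Since $\Phi$ is bounded and $\calb(H)_*$ is norm closed, we get $\varrho\circ\Phi\in\calb(H)_*$ for every $\varrho\in\calb(H)_*$. This proves (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{adh}
C. Anantharaman-Delaroche and J.-F. Havet,
{\it On approximate factorizations of completely positive maps},
J. Funct. Anal. {\bf 90} (1990), 411--428.

\bibitem{choi}
M.-D. Choi,
{\it Completely positive linear maps on complex matrices},
Linear Algebra Appl. {\bf 10} (1975), 285--290.

\bibitem{effros-lance}
E. G. Effros and E. C. Lance,
{\it Tensor products of operator algebras},
Adv. Math. {\bf 25} (1977), 1--34.

\bibitem{haapasalo}
E. Haapasalo,
{\it The Choi--Jamio\l kowski isomorphism and covariant quantum channels},
Quantum Stud.: Math. Found. {\bf 8} (2021), 351--373. arXiv:1906.11442.

\bibitem{hks}
K. H. Han, S.-H. Kye and E. St\o rmer,
{\it Infinite dimensional analogues of Choi matrices},
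arXiv:2311.18240.

\bibitem{holevo}
A. S. Holevo,
{\it On the Choi--Jamiolkowski correspondence in infinite dimensions},
arXiv:1004.0196.

\bibitem{kraus}
K. Kraus,
{\it General state changes in quantum theory},
Ann. Phys. {\bf 64} (1971), 311--335.

\bibitem{lsww}
L. van Luijk, A. Stottmeister, R. F. Werner and H. Wilming,
{\it Pure state entanglement and von Neumann algebras},
arXiv:2409.17739.

\bibitem{mc}
M. Marciniak and M. Cholewiak,
{\it Anti-isomorphisms and the naturality of channel--state duality},
arXiv:2608.13750.

\bibitem{mingo}
J. A. Mingo,
{\it The correspondence associated to an inner completely positive map},
Math. Ann. {\bf 284} (1989), 121--135.

\bibitem{stormer}
E. St\o rmer,
{\it The analogue of Choi matrices for a class of linear maps on von Neumann algebras},
Internat. J. Math. {\bf 26} (2015), 1550018. arXiv:1412.8598.

\bibitem{takesaki}
M. Takesaki,
``Theory of Operator Algebras I'',
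Springer-Verlag, 1979.

\bibitem{tomiyama}
J. Tomiyama,
{\it On the projection of norm one in $W^*$-algebras. III},
Tohoku Math. J. (2) {\bf 11} (1959), 125--129.

\end{thebibliography}
\end{document}
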